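\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Problem}[Lemma]{Inverse problem}
\numberwithin{equation}{section}

\newcommand{\Len}{{\mathcal L}}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}

\title[Boundary distance map and first variation]{The boundary distance map of a compact Finsler manifold: uniqueness by first variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C60, 53C22, 86A22}
\keywords{inverse problems, Finsler geometry, distance function, first variation}

\begin{document}

\begin{abstract}
De Hoop, Ilmavirta, Lassas and Saksala showed that the boundary distance functions of a compact Finsler manifold determine the smooth manifold, and determine the Finsler function exactly on the closure of the set of directions whose geodesics minimize up to the boundary. We give a short proof of this theorem, with no additional hypotheses. It uses the first variation formula, compactness and the inverse function theorem, and it needs no Jacobi fields or cut loci. It also shows that the data determine this set of directions itself, and not only its closure.
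\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of a compact Finsler manifold from the distances between its interior points and its boundary. One may think of an anisotropic body in which point sources fire at known times and unknown places, while first arrivals are recorded on the whole surface. De Hoop, Ilmavirta, Lassas and Saksala \cite{dHILS} found out exactly what such records determine. Our purpose is to give a simpler proof of their result.

Nothing is assumed about convexity, trapping or conjugate points. Shortest curves may therefore graze the boundary or run along it, and distance functions need not be smooth. Most of the work in \cite{dHILS} goes into finding enough places where they are smooth. We use instead one derivative along the boundary, which is available even at the end of a grazing geodesic.

\subsection{Main results}

Throughout, $(M,F)$ is a smooth, compact, connected Finsler manifold of dimension $n$ with smooth non-empty boundary. We do not assume that $F$ is reversible. The distance $d_F(x,x')$ is the infimum of the lengths of curves in $M$ from $x$ to $x'$. The textbook facts that we need are listed in Appendix~\ref{Se:basics}. Every $x\in M$ has a boundary distance function
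\[
r_x\colon \p M\to\R,\qquad r_x(z)=d_F(x,z).
\]

\begin{Problem}
How much of $(M,F)$ can be found from $\p M$ and the unlabeled set $\{r_x: x\in M^{int}\}$?
\end{Problem}

The answer involves the following conic subset of $TM$.

\begin{Notation}
We write $G(M,F)$ for the set of non-zero vectors $(x,y)\in TM^{int}$ whose geodesic reaches $\p M$ in finite time and minimizes the distance from $x$ to the first boundary point that it meets.
\end{Notation}

The data of $(M_1,F_1)$ and $(M_2,F_2)$ \emph{agree} through a diffeomorphism $\phi\colon\p M_1\to\p M_2$ if
\begin{equation}\label{eq:data}
\{r_{x_1}:x_1\in M_1^{int}\}=\{r_{x_2}\circ\phi:x_2\in M_2^{int}\}.
\end{equation}

\begin{Theorem}\label{Th:smooth}
Suppose that $(M_1,F_1)$ and $(M_2,F_2)$ are manifolds as above whose data agree through $\phi$. Then the following hold.
\begin{enumerate}
\item[(i)] The map $\phi$ extends to a diffeomorphism $\Psi\colon M_1\to M_2$.
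\item[(ii)] The extension can be chosen so that $G(M_1,F_1)=G(M_1,\Psi^*F_2)$ and so that $F_1=\Psi^*F_2$ on the closure of this set.
\item[(iii)] If $(x_0,y_0)\in TM_1^{int}\setminus\overline{G(M_1,F_1)}$, then $M_1$ carries a smooth Finsler function $F_3$ with $F_3(x_0,y_0)\neq F_1(x_0,y_0)$ and $d_{F_3}=d_{F_1}$ on $M_1\times\p M_1$.
\end{enumerate}
\end{Theorem}

A Finsler function is \emph{fiberwise real analytic} if it is real analytic on each $T_xM\setminus\{0\}$.

\begin{Theorem}\label{Th:analytic}
If in addition $F_1$ and $F_2$ are fiberwise real analytic, then $F_1=\Psi^*F_2$ on all of $TM_1$.
\end{Theorem}

\begin{Remark}
These are the two main theorems of \cite{dHILS}, except that there the equality of sets in (ii) is stated for their closures. The application to elastic waves in \cite[Section 2]{dHILS} is a consequence of Theorem~\ref{Th:analytic}.
\end{Remark}

\subsubsection{Outline of the proofs of the main results}

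A unit speed geodesic arriving at $z\in\p M$ is determined by the part of its momentum that is tangential to $\p M$. We call this its exit covector, and we read it from the data in two ways.

First, if $f$ has small slope and $r_x+f$ is minimal at $z$, then the shortest curve from $x$ to $z$ is a geodesic with exit covector $-df(z)$. The choice $f=0$ gives the topology (Section~\ref{Se:top}). For a quadratic $f$ the minimum point depends smoothly on $x$. This gives the differentiable structure, at interior and boundary points alike (Section~\ref{Se:diff}). The single inequality \eqref{eq:quadratic} does the job done in \cite{dHILS} by cut and focal distances, the Chern connection and the index form.

Second, if $x$ is an intermediate point of a geodesic with initial velocity in $G(M,F)$, then $r_x$ is differentiable at the exit point and its differential is the exit covector (Section~\ref{Se:der}). Hence $\Psi$ carries each such geodesic to one of the same kind and preserves arc length (Section~\ref{Se:Fin}). Tangential exits are not a separate case. So we do not need to show, as is done in \cite[Section 3.3]{dHILS}, that the directions with a smooth distance function are dense in $G(M,F)$.

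\subsection{Background and related work}

\subsubsection{Geometric inverse problems}

The Riemannian problem was solved by Kurylev \cite{Kur} and by Katchalov, Kurylev and Lassas \cite{KKL}. The definition of $\Psi$ and the use of a nearest boundary point to recover the topology go back to these works and were adapted to Finsler manifolds in \cite{dHILS}. From \cite{dHILS} we also take the perturbation that proves (iii) and the analytic continuation that proves Theorem~\ref{Th:analytic}.

Short proofs through the Myers--Steenrod theorem are known when $x\mapsto r_x$ preserves distances, at least locally. They cover simple Riemannian manifolds \cite{ILS}, a class of reversible Finsler manifolds \cite{IKLSS}, and weakly simple irreversible ones \cite{dHIKS}. They produce a full isometry, which by (iii) does not exist in general.

Identifying a geodesic by the boundary gradient of a distance function is a familiar device in the Riemannian setting; see for instance \cite{dHS,PS}. The closest predecessor of our Proposition~\ref{Pr:rays} is due to Ivanov \cite[Section 4]{Iva}. For Riemannian distance difference data, he shows that the analogue of $\Psi$ preserves the shortest paths to almost nearest boundary points. Those paths are transversal to the boundary, and his argument relies on properties of the cut locus.

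\subsubsection{Derivatives of minima}

Proposition~\ref{Pr:derivative} follows the pattern of Danskin's theorem on differentiating a minimum \cite{Dan}. For related formulas for distance functions see \cite[Section 4.5]{BBI} and, on Finsler manifolds without boundary, \cite{TS}. The quadratic penalty and the variable $z+\xi$ in Section~\ref{Se:diff} are borrowed from Moreau's proximal map \cite{Mor} and Minty's parametrization \cite{Min}. It is also known in optimal control that touching a value function from below by a quadratic function excludes conjugate points; see \cite{CFS}. We use these ideas, but none of the results quoted in this subsection enters the proof.

\section{Proofs of Theorems \ref{Th:smooth} and \ref{Th:analytic}}

We omit the indices when only one manifold is involved, and write $d(x,x')=d_F(x,x')$. Shortest curves always have unit speed. We begin with three pieces of notation.

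A \emph{ray} is a shortest curve $\gamma\colon[0,T]\to M$, $T>0$, which meets $\p M$ at time $T$ and not before. Rays are geodesics, and their initial velocities are exactly the unit vectors in $G(M,F)$. The \emph{exit covector} of a ray ending at $z$ is
\[
p_\gamma=\ell(\dot\gamma(T))|_{T_z\p M}\in T_z^*\p M,
\]
where $\ell$ is the Legendre transform. By the elementary Lemma~\ref{Le:flow}, it determines $\dot\gamma(T)$ even if the ray is tangent to $\p M$. Running the geodesic flow backwards, that lemma defines maps $V$ and $E$ such that every ray satisfies
\begin{equation}\label{eq:ray}
\dot\gamma(T-t)=V(p_\gamma,t),\qquad \gamma(T-t)=E(p_\gamma,t),\qquad 0\le t\le T.
\end{equation}
It also gives an open neighborhood $B$ of the zero section of $T^*\p M$ such that, on $B\times\R$, the map $V$ is a local diffeomorphism into $SN$ and $E$ is a submersion into $N$. Here $N$ is a closed extension of $M$ and $SN$ is its unit sphere bundle.

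A pair $(x,z)\in M\times\p M$ is \emph{direct} if
\begin{equation}\label{eq:direct}
r_x(z)<r_x(z')+d(z',z)\quad\text{for all }z'\in\p M\setminus\{z\}.
\end{equation}
The two sides are equal exactly when some shortest curve from $x$ to $z$ passes through $z'$. So for $x\in M^{int}$ the pair is direct if and only if all shortest curves from $x$ to $z$ are rays. For $x\in\p M$ it is direct only if $z=x$.

Finally, let $x\in M^{int}$, $z\in\p M$ and $w\in T_z\p M$. Choose a smooth vector field on $M$ that is tangent to $\p M$, vanishes at $x$ and equals $w$ at $z$. Its flow $\varphi_s\colon M\to M$ fixes $x$, and $z_s=\varphi_s(z)$ is a curve in $\p M$ with initial velocity $w$. On the compact set $SM$, Taylor's formula gives $F(D\varphi_s(v))=1+sK(v)+O(s^2)$ with $K$ smooth. Hence
\begin{equation}\label{eq:length}
\Len(\varphi_s\circ c)=\Len(c)+sJ(c)+O(s^2),\qquad J(c):=\int K(\dot c(t))\,dt,
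\end{equation}
uniformly over all shortest curves $c$ in $M$, where $\Len$ denotes length. If $\gamma$ is a ray from $x$ to $z$, the first variation formula (F4) says that $J(\gamma)=p_\gamma(w)$. Since $\varphi_s\circ\gamma$ joins $x$ to $z_s$ within $M$, we get, for both signs of $s$,
\begin{equation}\label{eq:upper}
r_x(z_s)\le r_x(z)+s\,p_\gamma(w)+O(s^2).
\end{equation}

\subsection{Topology}\label{Se:top}

Call $f\in C^\infty(\p M)$ \emph{admissible} if $f(z')-f(z)\le\frac12 d(z',z)$ for all $z,z'\in\p M$.

\begin{Lemma}\label{Le:minimum}
Let $x\in M$, let $f$ be admissible, and let $z$ be a minimum point of $r_x+f$. If $x\in\p M$, then $z=x$. If $x\in M^{int}$, there is a ray from $x$ to $z$ with exit covector $-df(z)$. In either case, if $-df(z)\in B$, then
\begin{equation}\label{eq:recover}
x=E(-df(z),r_x(z)).
\end{equation}
\end{Lemma}

\begin{proof}
For $z'\ne z$ we have
\[
r_x(z)\le r_x(z')+f(z')-f(z)<r_x(z')+d(z',z),
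\]
so $(x,z)$ is direct. If $x\in\p M$, then $z=x$, and \eqref{eq:recover} holds because $E(p,0)$ is the base point of $p$. If $x\in M^{int}$, a shortest curve $\gamma$ from $x$ to $z$ is a ray. For every $w\in T_z\p M$, minimality and \eqref{eq:upper} give
\[
0\le (r_x+f)(z_s)-(r_x+f)(z)\le s\,(p_\gamma+df(z))(w)+O(s^2).
\]
Thus $p_\gamma=-df(z)$, and \eqref{eq:recover} follows from \eqref{eq:ray}.
\end{proof}

From now on we identify $\p M_1$ with $\p M_2$ by means of $\phi$.

\begin{Proposition}\label{Pr:homeo}
There is a homeomorphism $\Psi\colon M_1\to M_2$ which is the identity on the boundary and satisfies
\begin{equation}\label{eq:Psi}
r_{\Psi(x)}=r_x\quad\text{for all }x\in M_1.
\end{equation}
\end{Proposition}

\begin{proof}
The map $\mathcal R\colon M\to C(\p M)$, $x\mapsto r_x$, is continuous because $d$ is uniformly continuous. It is injective by \eqref{eq:recover} with $f=0$. As $M$ is compact, $\mathcal R$ is a homeomorphism onto its image, and this image is the closure of $\mathcal R(M^{int})$. So \eqref{eq:data} gives $\mathcal R_1(M_1)=\mathcal R_2(M_2)$, and we set $\Psi=\mathcal R_2^{-1}\circ\mathcal R_1$. For a boundary point $z$ we have $r_{\Psi(z)}(z)=r_z(z)=0$, whence $\Psi(z)=z$.
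\end{proof}

In particular $d_{F_1}$ and $d_{F_2}$ agree on pairs of boundary points. The two manifolds therefore have the same admissible functions, and $(x,z)$ is direct if and only if $(\Psi(x),z)$ is.

\subsection{Differentiable structure}\label{Se:diff}

Fix any $x_0\in M$ and a minimum point $z_0$ of $r_{x_0}$, and put $T=r_{x_0}(z_0)\ge0$. Choose a smooth map $h\colon\p M\to\R^{n-1}$ which is a chart near $z_0$, with $h(z_0)=0$. Choose also a smooth function $f\ge0$ on $\p M$ which vanishes only at $z_0$ and equals $\frac12|h|^2$ near $z_0$. Smooth functions are Lipschitz with respect to $d$. So, after replacing $(h,f)$ by $(\epsilon h,\epsilon^2f)$ with a small $\epsilon>0$, all the functions
\[
f_a=f-a\cdot h,\qquad a\in\R^{n-1},\quad |a|\le1,
\]
are admissible. For each $x\in M$ and $|a|\le 1$, pick an arbitrary minimum point $z=z(x,a)$ of $r_x+f_a$ and set
\[
\sigma(x,a)=(-df_a(z),r_x(z))\in T^*\p M\times\R .
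\]

\begin{Proposition}\label{Pr:selection}
Near $(x_0,0)$ the map $\sigma$ is smooth and has an invertible differential. The covector in $\sigma(x_0,0)$ is zero.
\end{Proposition}

\begin{proof}
As $(x,a)\to(x_0,0)$, the functions $r_x+f_a$ converge uniformly to $r_{x_0}+f$, whose only minimum point is $z_0$. Hence $z(x,a)\to z_0$. Use $h$ as a coordinate, so that $z_0=0$, and let $(z,\xi)$ be the induced coordinates on $T^*\p M$. For $(x,a)$ near $(x_0,0)$ we then have
\[
\sigma(x,a)=(z,\,a-z,\,r_x(z)),\qquad z=z(x,a).
\]
Thus $\sigma$ is continuous at $(x_0,0)$, where its value is $q=(0,0,T)$. Near $q$ define the smooth map
\[
\Theta(z,\xi,t)=(E(z,\xi,t),\,z+\xi)\in N\times\R^{n-1}.
\]
By \eqref{eq:recover},
\begin{equation}\label{eq:inverse}
\Theta(\sigma(x,a))=(x,a)\quad\text{for }(x,a)\in M\times\R^{n-1}\text{ near }(x_0,0).
\end{equation}

We claim that $D\Theta(q)$ is onto. Let $z=z(x_0,a)$ with $a$ small. Since $z_0$ minimizes $r_{x_0}$ and $z$ minimizes $r_{x_0}+f_a$,
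\begin{equation}\label{eq:quadratic}
0\le r_{x_0}(z)-T\le a\cdot z-\tfrac12|z|^2 .
\end{equation}
It follows that $|z|\le2|a|$, and then that $\sigma(x_0,a)-q=O(|a|)$. Taylor expansion of $\Theta$ in \eqref{eq:inverse}, in a chart of $N$ at $x_0$, now gives
\[
(0,a)=D\Theta(q)\big(\sigma(x_0,a)-q\big)+O(|a|^2).
\]
Suppose that $(\lambda,b)\in T_{x_0}^*N\times\R^{n-1}$ annihilates the range of $D\Theta(q)$. Then $b\cdot a=O(|a|^2)$ for all small $a$, so $b=0$. Therefore $\lambda\circ DE(q)=0$, and $\lambda=0$ because $E$ is a submersion. This proves the claim.

The domain and the target of $\Theta$ both have dimension $2n-1$. So $\Theta$ restricts to a diffeomorphism on a neighborhood $W$ of $q$. By continuity at $(x_0,0)$, the map $\sigma$ takes a neighborhood of that point into $W$. There it equals $(\Theta|_W)^{-1}$ by \eqref{eq:inverse}.
\end{proof}

\begin{Corollary}\label{Co:open}
For every $x_0\in M^{int}$ the set $G(M,F)\cap T_{x_0}M$ contains a non-empty open subset of $T_{x_0}M$.
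\end{Corollary}

\begin{proof}
Near $(x_0,0)$ the map $V\circ\sigma$ is a local diffeomorphism into $SN$, so its image is open. By Lemma~\ref{Le:minimum} and \eqref{eq:ray}, $V(\sigma(x,a))$ is the initial velocity of a ray from $x$. Thus the cone $G(M,F)$ contains a non-empty open subset of $S_{x_0}M$.
\end{proof}

\begin{Theorem}\label{Th:diffeo}
The map $\Psi$ is a diffeomorphism.
\end{Theorem}

\begin{proof}
Given $x_0\in M_1$, construct $f$ and $\sigma$ for $M_1$. The function $f$ is also admissible for $M_2$, and by \eqref{eq:Psi} the point $z(x,0)$ minimizes $r_{\Psi(x)}+f$. For $x$ near $x_0$ we have $\sigma(x,0)\in B_2\times\R$, so \eqref{eq:recover} in $M_2$ reads
\[
\Psi(x)=E_2(\sigma(x,0)).
\]
Hence $\Psi$ is smooth near $x_0$. Exchanging the two manifolds shows that $\Psi^{-1}$ is smooth.
\end{proof}

\subsection{Differentiability of the boundary distance function}\label{Se:der}

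We now prove the lower bound that matches \eqref{eq:upper}. The ray below may be tangent to $\p M$.

\begin{Proposition}\label{Pr:derivative}
If a ray $\gamma\colon[0,T]\to M$ is the only shortest curve from $x$ to $z$, then $r_x$ is differentiable at $z$ and $dr_x(z)=p_\gamma$.
\end{Proposition}

\begin{proof}
Fix $w\in T_z\p M$, and let $\varphi_s$, $z_s$, $K$ and $J$ be as in \eqref{eq:length}. Let $c_s$ be a shortest curve from $x$ to $z_s$. Let $v_s$ be its initial velocity and $t_s$ the first time at which it meets $\p M$. On $[0,t_s]$ it is the geodesic $\gamma_{v_s}$, and
\[
t_s+d(\gamma_{v_s}(t_s),z_s)=r_x(z_s).
\]
Let $(v,t)$ be an accumulation point of $(v_s,t_s)$ as $s\to0$. In the limit we obtain $\gamma_v([0,t])\subset M$, $\gamma_v(t)\in\p M$ and $t+d(\gamma_v(t),z)=T$. So $\gamma_v|_{[0,t]}$, followed by a shortest curve to $z$, is a shortest curve from $x$ to $z$. It must be $\gamma$. Since $\gamma$ meets $\p M$ only at time $T$, we get $t=T$ and $v=\dot\gamma(0)$. By compactness, $(v_s,t_s)\to(\dot\gamma(0),T)$.

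The part of $c_s$ after time $t_s$ has length $r_x(z_s)-t_s\to0$. As $K$ is bounded and continuous,
\[
J(c_s)=\int_0^{t_s}K(\dot\gamma_{v_s}(t))\,dt+o(1)\longrightarrow J(\gamma)=p_\gamma(w).
\]
The curve $\varphi_{-s}\circ c_s$ joins $x$ to $z$, so \eqref{eq:length} yields
\[
r_x(z)\le\Len(\varphi_{-s}\circ c_s)=r_x(z_s)-s\,p_\gamma(w)+o(|s|).
\]
Together with \eqref{eq:upper}, this gives $r_x(z_s)=r_x(z)+s\,p_\gamma(w)+o(|s|)$.

In a chart of $\p M$ we have $z_s=z+sw+O(s^2)$, and $r_x$ is Lipschitz. Hence $(r_x(z+sw)-r_x(z))/s\to p_\gamma(w)$ for each $w$. These quotients are uniformly Lipschitz in $w$, so they converge uniformly for $|w|\le1$. This is the asserted differentiability.
\end{proof}

\subsection{Finsler structure}\label{Se:Fin}

\begin{Proposition}\label{Pr:rays}
If $\gamma\colon[0,T]\to M_1$ is a ray of $F_1$, then $\Psi\circ\gamma$ is a ray of $F_2$.
\end{Proposition}

\begin{proof}
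Put $z=\gamma(T)$, fix $0<t<T$, and let $x=\gamma(T-t)$. Follow $\gamma$ up to $x$ and continue along any shortest curve from $x$ to $z$. The result is a shortest curve of length $T$. It is a geodesic until it first meets the boundary, so it coincides with $\gamma$ until then, that is, on all of $[0,T]$. Thus the final part of $\gamma$ is the only shortest curve from $x$ to $z$. Consequently $(x,z)$ is direct, and $dr_x(z)=p_\gamma$ by Proposition~\ref{Pr:derivative}.

Both properties pass to $M_2$ by \eqref{eq:Psi}: the pair $(\Psi(x),z)$ is direct and $dr_{\Psi(x)}(z)=p_\gamma$. By the first, there is a ray $\beta$ of $F_2$ from $\Psi(x)$ to $z$, and its length is $r_x(z)=t$. By the second and by \eqref{eq:upper} applied to $\beta$, we have $p_\beta=p_\gamma$. Now \eqref{eq:ray} gives
\[
\Psi(\gamma(T-t))=E_2(p_\gamma,t).
\]
This holds for all $0<t<T$, and by continuity for $t=0$ and $t=T$. Hence $\Psi\circ\gamma$ is a unit speed geodesic of $F_2$. Its length is $T=r_{\Psi(\gamma(0))}(z)$, and it meets the boundary only at its end.
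\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:smooth}]
Part (i) follows from Proposition~\ref{Pr:homeo} and Theorem~\ref{Th:diffeo}.

A unit vector $v\in G(M_1,F_1)$ is the initial velocity of a ray. By Proposition~\ref{Pr:rays}, so is $\Psi_*v$. That is, $\Psi_*v\in G(M_2,F_2)$ and $F_2(\Psi_*v)=1$. The same applies to $\Psi^{-1}$. By homogeneity $G(M_1,F_1)=G(M_1,\Psi^*F_2)$, and $F_1=\Psi^*F_2$ on this set. By continuity they agree on its closure. This proves (ii).

For (iii) we use the perturbation from \cite{dHILS}. Write $(M,F)=(M_1,F_1)$ and $G=G(M,F)$. The cone $G$ meets $T_{x_0}M$, so $(x_0,0)\in\overline G$ and thus $y_0\ne0$. Choose a smooth function $\alpha\ge0$ on $SM$ which is supported in the open set $SM^{int}\setminus\overline G$ and is positive at $(x_0,y_0/F(x_0,y_0))$. Extend it to non-zero vectors so that it is homogeneous of degree zero, and set
\[
F_3=(1+\epsilon\alpha)F .
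\]
As $\epsilon\to0$, the fiber Hessian of $F_3^2$ converges to that of $F^2$ uniformly on $SM$. So $F_3$ is a smooth Finsler function for small $\epsilon>0$. Clearly $F_3(x_0,y_0)>F(x_0,y_0)$ and $d_{F_3}\ge d_F$.

Let $c$ be an $F$-shortest curve from $x\in M$ to $z\in\p M$. If $c(t)\in M^{int}$, the part of $c$ from time $t$ to its next boundary point is a ray, so $\dot c(t)\in G$. If $c(t)\in\p M$, then $\alpha$ vanishes on the whole fiber over $c(t)$. Hence $\alpha(\dot c)=0$ almost everywhere, and $c$ has the same length for $F_3$ as for $F$. This gives $d_{F_3}(x,z)\le d_F(x,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:analytic}]
Let $x\in M_1^{int}$. By (ii) and Corollary~\ref{Co:open}, the real analytic functions $F_1$ and $\Psi^*F_2$ agree on a non-empty open subset of $T_xM_1\setminus\{0\}$. If $n\ge2$, the punctured fiber is connected, so they agree on all of it. If $n=1$, then $M_1$ is an interval and the whole punctured fiber lies in $G(M_1,F_1)$. Equality over $\p M_1$ follows by continuity.
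\end{proof}

\appendix

\section{Basics of compact Finsler manifolds}\label{Se:basics}

A Finsler function $F\colon TM\to[0,\infty)$ is positively homogeneous of degree one, and is smooth and positive off the zero section. Moreover, the fiber Hessian $g_y$ of $\frac12F^2$ is positive definite at every $y\ne0$. We write $SM=F^{-1}(1)$ and $\Len(c)=\int F(\dot c)\,dt$. The Legendre transform $\ell(y)=g_y(y,\cdot)$ is the fiber derivative of $\frac12F^2$, so its own fiber derivative at $y$ is $w\mapsto g_y(w,\cdot)$.

We regard $M$ as a domain in a closed manifold $N$, for example its double. To extend $F$ to $N$, extend $F^2$ slightly across $\p M$ and interpolate with a Riemannian metric by a cutoff function on $N$. The geodesic $\gamma_v$ with initial velocity $v\in SN$ is then defined for all times, and $(v,t)\mapsto\dot\gamma_v(t)$ is a smooth flow on $SN$. Distances are always measured within $M$.

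We use the following standard facts; see \cite[Chapters 1, 5 and 6]{BCS} and \cite{Shen}.

\begin{enumerate}
\item[(F1)] If $v,w\in S_xM$, then $\ell(v)(w)\le1$, with equality if and only if $v=w$.

\item[(F2)] The distance $d_F$ lies between two positive multiples of a Riemannian distance on $M$. Lipschitz curves and piecewise smooth curves define the same distance, as one sees by mollifying in half-space charts. By the Arzel\`a--Ascoli theorem and the lower semicontinuity of length, any point is joined to any other by a shortest Lipschitz curve $c$. It can be parametrized so that $F(\dot c)=1$ almost everywhere (compare \cite[Section 2.5]{BBI}).

\item[(F3)] A shortest curve is a smooth geodesic on every parameter interval on which it stays in $M^{int}$.

\item[(F4)] If $c_s$ is a smooth variation of a unit speed geodesic $\gamma\colon[0,T]\to N$ with variation field $Y$, then
\[
\frac{d}{ds}\Len(c_s)\Big|_{s=0}=\ell(\dot\gamma(T))(Y(T))-\ell(\dot\gamma(0))(Y(0)).
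\]
\end{enumerate}

Choose $\rho\in C^\infty(N)$ with $M=\{\rho\le0\}$, $\p M=\{\rho=0\}$ and $d\rho\ne0$ on $\p M$. The terminal velocity of any ray belongs to
\[
\Sigma=\{\eta\in S_zM: z\in\p M,\ d\rho(\eta)\ge0\}.
\]
Define $P\colon\Sigma\to T^*\p M$ by $P(\eta)=\ell(\eta)|_{T_z\p M}$.

\begin{Lemma}\label{Le:flow}
The map $P$ is injective. Hence for $p=P(\eta)$ and $t\in\R$ we may define
\[
V(p,t)=\dot\gamma_\eta(-t)\in SN,\qquad E(p,t)=\gamma_\eta(-t)\in N.
\]
The set $P(\Sigma)$ contains an open neighborhood $B$ of the zero section such that, on $B\times\R$, the map $V$ is a local diffeomorphism and $E$ is a submersion.
\end{Lemma}

\begin{proof}
Suppose that $P(\eta)=P(\eta')$ and $\eta\ne\eta'$. Then $\ell(\eta)-\ell(\eta')=\kappa\,d\rho$ for some $\kappa\in\R$, and (F1) gives
\[
\kappa\,d\rho(\eta)=1-\ell(\eta')(\eta)>0,\qquad
\kappa\,d\rho(\eta')=\ell(\eta)(\eta')-1<0 .
\]
This is impossible, because $d\rho\ge0$ on $\Sigma$.

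Let $\Sigma^\circ\subset\Sigma$ be the part where $d\rho(\eta)>0$. A vector $w$ tangent to $S_zM$ at $\eta\in\Sigma^\circ$ satisfies $g_\eta(w,\eta)=0$. The fiber derivative of $P$ sends it to $g_\eta(w,\cdot)|_{T_z\p M}$. If this is zero, then $g_\eta(w,\cdot)$ vanishes on $T_z\p M\oplus\R\eta=T_zM$, so $w=0$. Since $P$ is injective and covers the identity of $\p M$, it maps $\Sigma^\circ$ diffeomorphically onto an open set $B\subset T^*\p M$. A maximum point $\nu$ of $d\rho$ on $S_zM$ lies in $\Sigma^\circ$, and $\ell(\nu)$ is a multiple of $d\rho$ by the Lagrange multiplier rule. So $P(\nu)=0$, and $B$ contains the zero section.

Finally, $\Sigma^\circ$ is a hypersurface in $SN$. It is transversal to the geodesic flow, since $\frac{d}{dt}\rho(\gamma_\eta(t))|_{t=0}=d\rho(\eta)>0$. Thus the map $\Sigma^\circ\times\R\ni(\eta,t)\mapsto\dot\gamma_\eta(-t)$ has an invertible differential at $t=0$, and by the group property of the flow at every $t$. Therefore $V$ is a local diffeomorphism on $B\times\R$. Its composition $E$ with the projection $SN\to N$ is a submersion.
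\end{proof}

\end{document}
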